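# Exact Limits on the Effective Coulomb Interaction for Pr³⁺, U⁴⁺, and UPt₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** Necessary and sufficient conditions are derived for four numbers to be the Slater integrals of an f shell with spherically symmetric, local screening. The orbital, the dielectric constant and the Thomas-Fermi wavevector may be arbitrary functions of radius. The conditions give the best possible bounds on the Coulomb $U$ in terms of the multiplet parameters, and they require $55/F^2+91/F^6\le162/F^4$. The observed spectra of Pr³⁺ and U⁴⁺ violate this inequality whatever odd rank terms are fitted, so no local refinement can remove the $F^6$ discrepancy of the Yukawa model. For UPt₃, the multiplet splitting alone implies $U>1.2$ eV. This bound is optimal to within 0.1 eV and needs no wavefunction or screening length.

---

Many-body calculations for f electron materials take as input the screened Slater integrals $F^0=U$, $F^2$, $F^4$ and $F^6$. Only the last three affect the multiplet splittings. Norman [1] connected them to $U$ by evaluating a Yukawa interaction with Hartree-Fock orbitals and fitting its wavevector $\lambda$ to the spectrum. He reproduced the levels of Pr³⁺ and U⁴⁺ to about 80 meV and predicted $U=1.6$ eV for UPt₃. The method has since been built into density functional codes [2], given a density dependent $\lambda$ [3], and combined with dielectric screening [4]. Constrained random phase and dynamical mean-field calculations also supply $U$ for individual materials [5], and coupled cluster theory gives accurate free ion levels [6]. All of these evaluate a particular approximation with particular orbitals, which leaves two questions from Ref. [1] unsettled. The first is how far the spectrum really determines $U$. The second is why the calculated $F^6$ is too large. In this paper, both are answered for every orbital and every spherical, local screening medium.

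Few constraints on Slater integrals are known that hold for all orbitals. The unscreened $F^L$ are positive and decrease with $L$, and related inequalities hold for exchange integrals [7,8]. The experimental $F^L$ satisfy these constraints easily. Stronger ones follow from treating $L(L+1)$ as a spectral parameter. That idea is known from the inverse conductivity problem for layered media [9], and the extremal measures used below are those of classical moment theory [10]. Their application to Slater integrals appears to be new, even for the unscreened interaction.

An interaction will be called *locally screened* if, in atomic units, it is the decaying solution of

$$[-\nabla\cdot\epsilon(r)\nabla+\kappa^2(r)]\,V(\vec r,\vec r\,')=4\pi\delta(\vec r-\vec r\,'),\tag{1}$$

or a sum of such solutions with positive coefficients. Here $\epsilon$ lies between two positive constants, and $\kappa^2\ge0$ is locally bounded for $r>0$. Grounded conducting regions ($\kappa=\infty$) are also allowed. This class contains the bare interaction, the usual uniform scaling of Hartree-Fock integrals, any positive sum of Yukawa interactions, and an ion in a spherical dielectric cavity.

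Write $V=\sum_LV_L(r,r')P_L(\cos\theta)$, and let $\rho\ge0$ be the radial density of the orbital, square integrable and with $\int\rho\,dr=1$. Then

$$F^L=\iint\rho(r)V_L(r,r')\rho(r')\,dr\,dr',\qquad f_L\equiv\frac{F^L}{2L+1}.$$

The weighted relativistic density of Ref. [1] is one such $\rho$. It is convenient to define

$$\Phi(a,b,c)=a+\frac{11(a-b)(a-c)}{60b-11a-49c}.\tag{2}$$

The main result is as follows. *Positive numbers $U,F^2,F^4,F^6$ are the Slater integrals of some orbital and some locally screened interaction if and only if*

$$\frac{55}{F^2}+\frac{91}{F^6}\le\frac{162}{F^4},\tag{3}$$

$$11f_2+49f_6<60f_4,\tag{4}$$

$$U\ge U_-\equiv\Phi\!\left(\frac{F^2}{5},\frac{F^4}{9},\frac{F^6}{13}\right),\tag{5}$$

*with equality in Eq. (5) exactly when there is equality in Eq. (3). If $\epsilon(r)$ is required to be nondecreasing, as it is in the examples above, the necessary and sufficient conditions are these together with*

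$$55F^2+91F^6<162F^4,\qquad U\le U_+\equiv\Phi(5F^2,9F^4,13F^6),\tag{6}$$

*where again $U=U_+$ exactly when there is equality in Eq. (3).*

To prove this, consider first a single medium. By Eq. (1), $V_L/(2L+1)$ is the Green's function of $\epsilon\,(A+x)$, where $x=L(L+1)$ and

$$A\phi=\epsilon^{-1}\left[-(\epsilon r^2\phi')'+\kappa^2r^2\phi\right].$$

The operator $A$ does not depend on $L$. It is the self-adjoint operator in $L^2(\epsilon\,dr)$ obtained by closing the form $\int r^2(\epsilon\phi'^2+\kappa^2\phi^2)\,dr$ on smooth functions with compact support away from the origin and the conductors. For these functions, integration by parts gives

$$\int\epsilon r^2\phi'^2dr=\frac14\int\epsilon\phi^2dr+\int\epsilon\left(r\phi'+\frac\phi2\right)^2dr+\frac12\int r\phi^2\,d\epsilon .$$

Using this identity with constant $\epsilon$ shows that $A\ge\epsilon_{\min}/(4\epsilon_{\max})>0$ in any medium. For nondecreasing $\epsilon$ it gives $A\ge1/4$. In that case $1/4$ is not an eigenvalue, since $r\phi'+\phi/2=0$ has no admissible nonzero solution.

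Now $f_L$ is the expectation value of $(A+x)^{-1}$ in the vector $\rho/\epsilon$. The spectral theorem therefore yields

$$f_L=f\big(L(L+1)\big),\qquad f(x)=\int_{t>\tau}\frac{d\sigma(t)}{t+x},\tag{7}$$

with $\sigma$ a finite positive measure. Here $\tau=0$ in general, and $\tau=1/4$ for nondecreasing $\epsilon$. Positive sums of interactions preserve this form.

Conversely, every $\sigma$ made of finitely many points $t_j>\tau$ occurs. For each point take a separate shell $r_a<r<r_b$ with $\kappa=0$, fill the remaining space with grounded conductor, and put $k=\pi/\ln(r_b/r_a)$. If $\epsilon=1$, the lowest eigenfunction of $A$ in the shell is $r^{-1/2}\sin[k\ln(r/r_a)]$, with eigenvalue $k^2+1/4$. If $\epsilon=r_b/r$, it is $\sin[k\ln(r/r_a)]$, with eigenvalue $k^2$. Each $t_j$ thus has a nonnegative normalized eigenfunction $\phi_j$. The density $\rho=\epsilon\sum_j\sqrt{\sigma_j}\,\phi_j$ produces the desired weights $\sigma_j$. Normalizing $\rho$ multiplies all $F^L$ by a common factor, which is undone by rescaling all lengths.

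Equation (7) is needed only at $x=0,6,20,42$. Define

$$p(t)=(t+6)(t+20)(t+42),\qquad m_j=\int \frac{t^j\,d\sigma(t)}{p(t)} .$$

Then

$$\begin{aligned}
f_2&=m_2+62m_1+840m_0,\\
f_4&=m_2+48m_1+252m_0,\\
f_6&=m_2+26m_1+120m_0,\\
U&=m_2+68m_1+1212m_0+5040\,m_{-1}.
\end{aligned}\tag{8}$$

The first three equations invert to $5544\,m_j=11(-6)^jf_2-18(-20)^jf_4+7(-42)^jf_6$ for $j=0,1,2$. It follows that

$$\begin{aligned}
5544\,(m_0m_2-m_1^2)&=18f_2f_6-7f_2f_4-11f_4f_6,\\
924\,m_1&=60f_4-11f_2-49f_6,\\
5544\,(4m_1-m_0)&=162F^4-55F^2-91F^6 .
\end{aligned}$$

So Eq. (3) is the Schwarz inequality $m_0m_2\ge m_1^2$, while Eq. (4) and the first part of Eq. (6) say that $m_1>\tau m_0$. These conditions are therefore necessary.

Now let positive $F^2,F^4,F^6$ obeying these conditions be given, and define $m_0,m_1,m_2$ by Eq. (8). The case $m_0=0$ would force $m_1=0$, which is excluded. Put $\bar t=m_1/m_0$. The case $m_0<0$ would give $f_2\le m_0(\bar t+20)(\bar t+42)$ and $f_6\le m_0(\bar t+6)(\bar t+20)$, and these right sides cannot both be positive. Hence $m_0>0$. The multiplet parameters then fix the mean $\bar t>\tau$ and the variance $v\ge0$ of the probability distribution $d\sigma/(m_0p)$. By Eq. (8), $U$ is an increasing linear function of the one remaining quantity, $\langle1/t\rangle$.

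If $v=0$, the distribution is a single point and $U$ is unique. If $v>0$, convexity gives $\langle1/t\rangle>1/\bar t$. For each $t_1$ in $(\tau,\bar t)$, there is a distribution on the two points $t_1$ and $t_2=\bar t+v/(\bar t-t_1)$ with the required mean and variance. It has

$$\langle1/t\rangle=\frac{t_1+t_2-\bar t}{t_1t_2}.$$

This tends to $1/\bar t$ as $t_1\to\bar t$, and it diverges as $t_1\to0$. For $\tau=0$, the shell construction therefore realizes every value above the lower limit.

For $\tau=1/4$, let $s$ be the value of $t_2$ at $t_1=1/4$. The average of $(t-\tfrac14)(t-s)^2/t$ equals a function of $\bar t$ and $v$, minus $s^2\langle1/t\rangle/4$. It is strictly positive for any allowed distribution, and it vanishes for the one on the points $1/4$ and $s$. The limit $t_1\to1/4$ is thus a strict upper bound on $U$. By continuity, all values between the two limits occur.

It remains to evaluate the limits. As $t_1\to\bar t$, the point $t_2$ recedes to infinity with probability asymptotic to $v/t_2^2$, so that

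$$f(x)\to m_0v+\frac{m_0\,p(\bar t)}{\bar t+x}.$$

This is a nonconstant fractional linear function of $x$. As $t_1\to1/4$, the same is true of $(4x+1)f(x)$, whose values are $(2L+1)F^L$. When $v=0$, both functions are fractional linear. Any such function $y(x)$ preserves cross ratios. If its values at $6,20,42$ are $a,b,c$, then

$$\frac{(y(0)-a)(b-c)}{(y(0)-b)(a-c)}=\frac{6\cdot22}{20\cdot36}=\frac{11}{60},$$

which gives $y(0)=\Phi(a,b,c)$. The limits are $U_-$ and $U_+$, and the proof is complete.

Equality in Eqs. (3) and (5) does not require conducting walls. Take a Slater orbital, $\rho\propto r^{2n}e^{-2\zeta r}$, with $\epsilon=1$ and

$$\kappa^2r^2=(2\zeta r-2n-1)^2+t-2n-1,\qquad t\ge2n+1 .$$

Differentiation shows that $A\rho=t\rho$. The Slater integrals are then exactly

$$F^L=\frac{(2L+1)\,t}{t+L(L+1)}\,U,\tag{9}$$

with $U$ proportional to $\zeta$.

The same argument applies to d shells with $p=(t+6)(t+20)$. There $f_2=m_1+20m_0$, $f_4=m_1+6m_0$ and $U=m_1+26m_0+120m_{-1}$. The inequality $m_{-1}\ge m_0^2/m_1$ becomes the sharp bound

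$$\frac7U\le\frac{50}{F^2}-\frac{27}{F^4}.\tag{10}$$

With the Hund coupling $J_H=(F^2+F^4)/14$, the customary ratio $F^4/F^2=0.625$ is compatible with local screening only if $U>8.8J_H$. A choice such as $U=4$ eV and $J_H=0.9$ eV requires $F^4/F^2>0.72$.

In Table 1, the f shell bounds are evaluated for the integrals of Ref. [1]. All six calculated rows obey them, which checks the derivation. The bound on $F^6$ is tight, since each calculated value exceeds it by at most 2%. For the Yukawa rows, $U_-$ is 79–85% of the calculated $U$. On the other hand, $U_+$ is more than twice the calculated $U$, so even exact multiplet parameters leave considerable freedom above.

The experimental rows behave differently. Given their $F^2$ and $F^4$, Eq. (3) requires $F^6$ to be at least 5.25 eV for Pr³⁺ and 4.13 eV for U⁴⁺. The fitted values are 4.76 and 3.44 eV. The excess $F^6$ of the Yukawa model is therefore shared by every orbital and every local medium that gets $F^2$ and $F^4$ right.

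Norman suggested that a fit with different odd rank terms might remove this discrepancy. That possibility can be tested directly on the observed levels. Let the Hamiltonian contain the Slater integrals, a spin-orbit coupling $\xi$, and the general odd rank interaction $\alpha\Lambda(\Lambda+1)+\beta G(G_2)+\gamma G(R_7)$ [11]. Here $\Lambda$ is the total orbital angular momentum and the $G$ are Casimir operators. Let $T_J$ be the sum of the $f^2$ level energies with angular momentum $J$, and form

$$Y=42T_0-4260T_1+2778T_2-154T_3-2673T_4+4015T_5 .\tag{11}$$

Each $T_J$ is a trace, so only diagonal matrix elements enter. For $J=0,\dots,5$, the spin-orbit traces are $-\xi$ times $1,\frac12,\frac32,\frac12,\frac32,\frac12$ [12], and they cancel in $Y$. The seven term energies enter with the weights in the last row of Table 2. That row sums to zero and is orthogonal to the three odd rank rows. Only the even Slater integrals survive, and by Eq. (8),

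$$Y=\frac{196}{15}\,(64f_2-405f_4+500f_6)=\frac{196}{5}\int\frac{53t^2-824t+3900}{p(t)}\,d\sigma>0 .\tag{12}$$

The last step holds because $824^2<4\cdot53\cdot3900$. Thus $Y$ is positive for all values of $\xi,\alpha,\beta,\gamma$.

The levels in Table 3 give $Y=-1.56\times10^6$ cm⁻¹ for Pr³⁺ and $Y=-2.57\times10^6$ cm⁻¹ for U⁴⁺. The squared coefficients in Eq. (11), summed over the 13 levels, total $7.888\times10^7$. By the Schwarz inequality, any locally screened model of this form has an RMS error above 48 cm⁻¹ for Pr³⁺ and 80 cm⁻¹ for U⁴⁺. These figures refer to a Hamiltonian without two-body magnetic terms, as in Ref. [1]. The sign of $Y$ is insensitive to the $^1S$ energy, which some conventions adjust separately. Reversing it would take a shift of that term by more than 4.6 eV in Pr³⁺ and 7.5 eV in U⁴⁺.

For UPt₃, the only spectroscopic input of Ref. [1] is the splitting $\Delta$ between the lowest $J=4$ and $J=2$ levels seen by neutron scattering. Measured from $^3H$, the relevant term energies are

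$$\begin{aligned}
E_F&=\tfrac13f_2+\tfrac{18}{121}f_4-\tfrac{175}{363}f_6, &E_P&=\tfrac{14}3E_F,\\
E_G&=-\tfrac19f_2+\tfrac{148}{121}f_4+\tfrac{175}{1089}f_6,\quad &E_D&=\tfrac{44}{45}f_2-\tfrac{48}{121}f_4+\tfrac{1400}{1089}f_6 .
\end{aligned}$$

Equation (7) gives $f_2>f_4>f_6$ and $f_4>0.3f_2$, so $E_F$ and $E_G$ are positive. With a suitable choice of phases, the secular matrices are [12]

$$H_2=\begin{pmatrix}E_F-2\xi&-\sqrt6\,\xi&0\\-\sqrt6\,\xi&E_D&-\sqrt{9/2}\,\xi\\0&-\sqrt{9/2}\,\xi&E_P+\xi/2\end{pmatrix},\qquad
H_4=\begin{pmatrix}-3\xi&-\sqrt{10/3}\,\xi&0\\-\sqrt{10/3}\,\xi&E_G&-\sqrt{11/3}\,\xi\\0&-\sqrt{11/3}\,\xi&E_F+3\xi/2\end{pmatrix}.$$

As in Ref. [1], $\xi=0.2387$ eV, and odd rank terms, crystal fields and hybridization are omitted. The integrals fitted there to the neutron data give lowest eigenvalues of $-0.496$ and $-0.867$ eV, so $\Delta=0.37$ eV is adopted. All energies below are in eV.

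Write the lowest eigenvalue of $H_4$ as $-3\xi-\delta$, with $\delta>0$. Using the trial vector $(8,3,1)$ in $H_2$ gives

$$\Delta\le W+\delta-0.1154,\qquad W=\frac{206E_F+27E_D}{222}.\tag{13}$$

The secular equation for $H_4$ is

$$\delta\left[E_G+3\xi+\delta-\frac{11\xi^2/3}{E_F+9\xi/2+\delta}\right]=\frac{10}{3}\xi^2 .$$

Since $E_F+\delta>0$, the shift $\delta$ is at most the positive root $z$ of $z(E_G+59\xi/27+z)=10\xi^2/3$. This root is a convex, decreasing function of $E_G$. It is below 0.248 at $E_G=0$ and below 0.1355 at $E_G=0.75$. Therefore

$$\delta\le\max(0.1355,\ 0.248-0.15E_G).\tag{14}$$

Two linear estimates now complete the bound:

$$\begin{aligned}
W&\le0.4283f_2+0.0898f_4-0.2909f_6\le0.291\,U,\\
W-0.15E_G&\le0.445f_2-0.093f_4-0.315f_6\le0.196\,U .
\end{aligned}\tag{15}$$

The first step in each line rounds the coefficients upward. By Eq. (8), the difference between the two sides of the second step is the integral of a cubic against $d\sigma/(tp)$. The two cubics are positive for $t>0$, because

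$$\begin{aligned}
0.0638t^3-3.5136t^2+5.1984t+1466.64&>(t-36)^2(0.0638t+1.08),\\
0.159t^3-1.608t^2-75.012t+987.84&>(t-16.4)^2(0.159t+3.6072).
\end{aligned}$$

In each case the two sides differ by a linear polynomial with positive coefficients. Combining Eqs. (13)–(15) gives

$$\Delta\le\max(0.291\,U+0.0201,\ \ 0.196\,U+0.1326).\tag{16}$$

The right side is less than 0.37 whenever $U\le1.2$. Hence *$U>1.2$ eV in UPt₃ for every orbital and every locally screened interaction.*

This bound is nearly optimal. The soluble model of Eq. (9), with $t=22$ and $U=1.3$, has lowest eigenvalues $-0.463$ and $-0.844$, so $\Delta=0.38$. Reducing $\zeta$ brings the splitting to 0.37 at some $U<1.3$.

No comparable upper bound exists. Dividing the Hartree-Fock integrals of U⁴⁺ by a constant $\epsilon$ gives $\Delta=0.376$ for $\epsilon=2.4$ and $\Delta=0.364$ for $\epsilon=2.5$. The orbital of Ref. [1] thus reproduces the same splitting with $U>7.5$ eV. The Yukawa value of 1.6 eV lies only 0.4 eV above a floor set by the spectrum, but its selection from the range above that floor rests on the assumed form of the screening.

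In conclusion, the Slater integrals that spherical, local screening can produce in an f shell have been characterized completely. Within this class, the best bounds on $U$ have a closed form, and the UPt₃ splitting requires $U>1.2$ eV. The spectra of Pr³⁺ and U⁴⁺ lie outside the class. Accounting for their $F^6$ requires physics absent from Eq. (1), such as nonlocal polarization or exchange and vertex corrections. The present argument does not determine which of these is responsible.

---

**Table 1.** Slater integrals (eV) from Ref. [1], with the bounds obtained by substituting them into Eqs. (3), (5) and (6). HF denotes Hartree-Fock, and $F^6_{\min}=91/(162/F^4-55/F^2)$. The experimental rows violate Eq. (3), so no interval for $U$ exists for them.

| | | $F^2$ | $F^4$ | $F^6$ | $F^6_{\min}$ | $U_-$ | $U$ | $U_+$ |
|---|---|---|---|---|---|---|---|---|
| Pr³⁺ | HF | 12.227 | 7.670 | 5.517 | 5.474 | 12.7 | 25.722 | 41 |
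| | $\lambda=1.9$ | 9.000 | 6.811 | 5.190 | 5.149 | 4.46 | 5.560 | 12.3 |
| | $\lambda=2.0$ | 8.784 | 6.735 | 5.158 | 5.115 | 4.22 | 5.230 | 11.7 |
| | exp | 9.090 | 6.927 | 4.756 | 5.249 | | | |
| U⁴⁺ | HF | 9.482 | 6.202 | 4.552 | 4.478 | 8.1 | 18.796 | 32 |
| | $\lambda=1.6$ | 6.377 | 5.281 | 4.185 | 4.127 | 2.61 | 3.309 | 8.4 |
| | exp | 6.440 | 5.296 | 3.441 | 4.127 | | | |
| UPt₃ | $\lambda=2.6$ | 4.421 | 4.336 | 3.724 | 3.652 | 1.40 | 1.645 | 4.2 |

**Table 2.** Coefficients for the $f^2$ terms [7,11,13]. The even rank part of a term energy is $U+c_2f_2/45+c_4f_4/121+25c_6f_6/14157$.

| | $^1S$ | $^3P$ | $^1D$ | $^3F$ | $^1G$ | $^3H$ | $^1I$ |
|---|---|---|---|---|---|---|---|
| $c_2$ | 60 | 45 | 19 | −10 | −30 | −25 | 25 |
| $c_4$ | 198 | 33 | −99 | −33 | 97 | −51 | 9 |
| $c_6$ | 1716 | −1287 | 715 | −286 | 78 | −13 | 1 |
| $\Lambda(\Lambda+1)$ | 0 | 2 | 6 | 12 | 20 | 30 | 42 |
| $6G(G_2)$ | 0 | 6 | 7 | 3 | 7 | 6 | 7 |
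| $5G(R_7)$ | 0 | 5 | 7 | 5 | 7 | 5 | 7 |
| weight in $Y$ | 42 | −1440 | 2778 | −49 | −2673 | 1342 | 0 |

**Table 3.** Observed free ion levels (cm⁻¹).

| $J$ | Pr³⁺ [14] | U⁴⁺ [15] |
|---|---|---|
| 0 | 21390, 50090 | 17128, 43614 |
| 1 | 22007 | 19819 |
| 2 | 4997, 17334, 23161 | 4161, 16465, 24653 |
| 3 | 6415 | 8984 |
| 4 | 0, 6855, 9921 | 0, 9434, 16656 |
| 5 | 2152 | 6137 |
| 6 | 4389, 22212 | 11514, 22276 |
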